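\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{The question}
\newtheorem{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}

\title{$n$-body relative equilibria on $\mathbb{S}^d$:\\ conditions for a shape, and finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which shapes of $n$ positive masses on $\mathbb{S}^d$ can be preserved by a motion, for every $n$, every $d$ and every potential $U(\cos\sigma_{ij})$ of the mutual angles. Such a motion is always a relative equilibrium ($RE$). On $\mathbb{S}^2$ our conditions are explicit for all shapes and give the angular velocity. We then count $RE$ on $\mathbb{S}^2$ under the cotangent potential. Any three masses have finitely many $RE$ with a given angular speed, angular momentum, or non-maximal moment of inertia. For a given angular speed, finiteness also holds for any $n$ masses on a rotating meridian, and for four generic masses.
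\end{abstract}

{\bf Math. Subject Class 2020:} 70F07, 70F10, 70F15

\section{Introduction}
Let $q_1,\dots,q_n$, $n\ge2$, be unit column vectors in $\mathbb{R}^{d+1}$, carrying positive masses $m_k$ with sum $M$. We write $\sigma_{ij}\in(0,\pi)$ for the angle between two different bodies, and $c_{ij}=q_i\cdot q_j=\cos\sigma_{ij}$, $c_{ii}=1$. The motion on $\mathbb{S}^d$ is governed by
\[
L=\sum_k\frac{m_k}{2}|\dot q_k|^2+V,\qquad V=\sum_{i<j}m_im_jU(c_{ij}).
\]
The function $U$ is of class $C^1$ on $(-1,1)$. Nothing is assumed about the sign of $U'$.

\begin{definition}[Shape]
The shape of a configuration is its Gram matrix $G=(c_{ij})$. Its rank is denoted by $r$. The configuration is collinear if $r=2$.
\end{definition}

\begin{definition}[Rigid motion and relative equilibrium]
A solution is a rigid motion if its shape is constant on its interval of definition. It is a relative equilibrium ($RE$) if $q_k(t)=e^{t\Xi}q_k(0)$ for all $k$, with $\Xi$ a constant antisymmetric matrix. On $\mathbb{S}^2$ we write $\Xi q=\Omega\times q$ and $\omega=|\Omega|$. Collinear $RE$ are said to be of Euler type, and the others of Lagrange type.
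\end{definition}

Fujiwara and P\'erez-Chavela \cite[Theorems 3 and 5]{FP1} characterized the shapes of $RE$ for $n=3$ and $d=2$, when $U'$ has a definite sign. They use one condition for Lagrange $RE$, and another for Euler $RE$ on a rotating meridian, valid when a certain discriminant is not zero. With Zhu \cite{FPZ}, they proved that rigid motions on $\mathbb{S}^2$ are $RE$, by solving Euler's equations of the rigid body. Explicit equations for collinear $RE$ appear in \cite{BBJP}, and equations in the mutual distances for a class of fixed points in \cite{Zhu}. In Euclidean space of any dimension, the corresponding theory is that of the balanced configurations of Albouy and Chenciner \cite{AC}. We take up the problem of \cite{FP1} without its restrictions.

\begin{question}
Given $n$ masses and a shape, is there a motion on $\mathbb{S}^d$ that keeps this shape? Which rotation does it perform? For given masses, are there finitely many such motions with a given speed of rotation?
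\end{question}

The last part is a spherical form of the Wintner--Smale problem, which Diacu, Stoica and Zhu \cite{DSZ} carried over to curved spaces. In the plane, finiteness is known for four bodies \cite{HM} and for five bodies with generic masses \cite{AK}; recent preprints, among them \cite{CT}, treat all masses for five bodies. On $\mathbb{S}^2$ with the cotangent potential, the $RE$ of three equal masses are classified \cite{Arathoon,FP1,FP2}, and continuations and bifurcations for unequal masses are studied in \cite{FP2}. We know of no finiteness theorem there for three arbitrary masses.

Our results are the following.
\begin{itemize}
\item Every rigid motion on $\mathbb{S}^d$ is a $RE$ (Theorem \ref{rigid}).
\item For all $n$, $d$ and $U$, a necessary and sufficient condition on $m_k$ and $c_{ij}$ for a $RE$, together with the frequencies of a rotation (Theorem \ref{shapeD}).
\item On $\mathbb{S}^2$, explicit conditions which cover all $n$ and all shapes, and a closed formula for $\Omega$ (Theorem \ref{shape2}).
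\item Under the cotangent potential on $\mathbb{S}^2$, finiteness for all masses when $n=3$, for all masses and all $n$ on a rotating meridian, and for generic masses when $n=4$ (Theorem \ref{finite}).
\end{itemize}

Section \ref{secRigid} deals with rigid motions, and Section \ref{secShape} with the conditions for a shape. The finiteness theorem is stated in Section \ref{secCot}. It is proved for Euler $RE$ in Section \ref{secEuler} and for Lagrange $RE$ in Section \ref{secLagrange}. Section \ref{secEnd} lists what remains open.

\section{Equations of motion, and rigid motions}\label{secRigid}
Put $u_{ij}=U'(c_{ij})$ for $i\neq j$. The tangential force per unit mass on the body $i$ is
\[
F_i=\sum_{k\ne i}m_ku_{ik}(q_k-c_{ik}q_i),
\]
and the equations of motion are $\ddot q_i=F_i-|\dot q_i|^2q_i$. Equivalently,
\begin{equation}\label{motion}
\ddot q_i=\sum_{k\ne i}m_ku_{ik}q_k+a_iq_i,\qquad
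a_i=-|\dot q_i|^2-\sum_{k\ne i}m_ku_{ik}c_{ik}.
\end{equation}
The matrices $\beta,\rho,\delta$ in the next proof are those of \cite{AC}. The new difficulty on the sphere is that the multipliers $a_i$ could depend on time.

\begin{theorem}\label{rigid}
Every rigid motion on $\mathbb{S}^d$ is a $RE$.
\end{theorem}

\begin{proof}
Along a rigid motion the $u_{ij}$ are constants. So the motion also solves the problem with potential $\sum_{i<j}m_im_ju_{ij}\,q_i\cdot q_j$, which is analytic on the compact manifold $(\mathbb{S}^d)^n$. Hence it extends analytically to all $t\in\mathbb{R}$, with bounded velocities. The extension is rigid by analyticity.

Let $X$ be the matrix with columns $\sqrt{m_i}\,q_i$. Then $\ddot X=XB$, where $B=B^0+\operatorname{diag}(a_i)$ and $B^0$ is the constant symmetric matrix with zero diagonal and entries $\sqrt{m_im_j}\,u_{ij}$. Put
\[
\beta=X^TX,\qquad \rho=X^T\dot X,\qquad \delta=\dot X^T\dot X.
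\]
Since $\beta$ is constant, $\rho$ is antisymmetric. From $\dot\rho=\delta+\beta B$ we get $2\dot\rho=[\beta,B]$ and $2\delta=-(\beta B+B\beta)$. Also $\dot\delta=[B,\rho]$. In components,
\begin{align}
2\dot\rho_{ij}&=[\beta,B^0]_{ij}+\beta_{ij}(a_j-a_i),\label{r1}\\
\tfrac12\beta_{ij}(\dot a_i+\dot a_j)&=[\rho,B^0]_{ij}+\rho_{ij}(a_j-a_i).\label{r2}
\end{align}
For $i=j$, equation \eqref{r2} reads $m_i\dot a_i=[\rho,B^0]_{ii}$. Together with \eqref{r1}, this is an inhomogeneous linear system with constant coefficients for $(a,\rho)$. Our solution is bounded on $\mathbb{R}$, so it is a finite sum of terms $e^{\ii\nu t}$, $\nu$ real, with constant coefficients.

Suppose it is not constant. Let $\nu>0$ be its largest frequency, with coefficient $(\hat a,\hat\rho)\ne0$. The frequency $\nu$ in \eqref{r1} and the frequency $2\nu$ in \eqref{r2} give
\[
2\ii\nu\hat\rho_{ij}=\beta_{ij}(\hat a_j-\hat a_i),\qquad \hat\rho_{ij}(\hat a_j-\hat a_i)=0.
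\]
Thus $\hat\rho=0$. Then $\ii\nu m_i\hat a_i=[\hat\rho,B^0]_{ii}=0$, a contradiction. So $B$, $\rho$ and $\delta$ are constant.

Now $Y=(X,\dot X)$ has a constant Gram matrix $Y^TY$, and $\dot Y=YA$ for a constant matrix $A$. Define $\Xi$ on the range of $Y(0)$ by $\Xi Y(0)v=Y(0)Av$, and by zero on the orthogonal complement. Because $|Y(t)v|$ is constant for each $v$, the map $\Xi$ is well defined and antisymmetric. Finally $Y(t)=Y(0)e^{tA}=e^{t\Xi}Y(0)$.
\end{proof}

\section{Conditions for a shape}\label{secShape}
Fix a shape with $r\le d+1$ and a configuration having that shape. Let $E$ be the span of the $q_i$. All our conditions use the numbers
\begin{equation}\label{defK}
K_{ij}=F_i\cdot q_j=\sum_{k\ne i}m_ku_{ik}(c_{kj}-c_{ik}c_{ij}),
\end{equation}
which depend only on the masses and the shape. Since $F_i\in E$, the matrix $K$ vanishes exactly when all $F_i$ do.

\subsection{For the $n$-body problem on $\mathbb{S}^d$}
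For $b\in\mathbb{R}^n$ put $N_{ij}=K_{ij}+b_ic_{ij}$. This matrix is symmetric if and only if
\begin{equation}\label{balance}
K_{ij}-K_{ji}=c_{ij}(b_j-b_i)\qquad\text{for all }i,j.
\end{equation}
Assume \eqref{balance}. Choose $r$ linearly independent bodies, and let $N',G'$ be the corresponding principal submatrices. Let $\nu_1>\nu_2>\cdots$ be the distinct roots of $\det(N'-\nu G')$; they are real and do not depend on the choice, as the proof below shows. Let $o(b)$ be the number of roots other than $\nu_1$ whose multiplicity is odd.

\begin{theorem}\label{shapeD}
The shape is kept by some motion on $\mathbb{S}^d$ if and only if \eqref{balance} has a solution $b$ with
\[
r+o(b)\le d+1.
\]
In that case there is a $RE$ with this shape whose nonzero frequencies are $\sqrt{\nu_1-\nu_k}$, $k\ge2$.
\end{theorem}

\begin{proof}
By Theorem \ref{rigid} we need only consider $RE$. An antisymmetric $\Xi$ gives a $RE$ if and only if
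\begin{equation}\label{Xi}
\Xi^2q_i=F_i+b_iq_i\qquad(i=1,\dots,n)
\end{equation}
for some $b$.

Let $b$ solve \eqref{balance}. If $\sum_iv_iq_i=0$, then for each $j$
\[
q_j\cdot\sum_iv_i(F_i+b_iq_i)=\sum_iv_iN_{ji}=(F_j+b_jq_j)\cdot\sum_iv_iq_i=0.
\]
So $\Lambda q_i=F_i+b_iq_i$ defines a linear map $\Lambda:E\to E$. It is symmetric because $q_j\cdot\Lambda q_i=N_{ij}$, and its eigenvalues are the $\nu_k$.

Suppose \eqref{Xi} holds. Then $N_{ij}=q_j\cdot\Xi^2q_i$ is symmetric, and $\Lambda$ is the restriction of $\Xi^2$ to $E$. The eigenvalues of $\Xi^2$ are $\le0$, and the negative ones have even multiplicity. Hence $\nu_k<0$ for $k\ge2$. Each such $\nu_k$ of odd multiplicity on $E$ must also occur on $E^\perp$. Therefore $o(b)\le d+1-r$.

Conversely, subtract $\nu_1$ from every $b_i$, which replaces $\Lambda$ by $\Lambda-\nu_1$. For $k\geq2$, enlarge each eigenspace of odd dimension by one direction of $E^\perp$, taking these directions mutually orthogonal. On the resulting even-dimensional space for $\nu_k$, let $\Xi$ be $\sqrt{\nu_1-\nu_k}$ times an orthogonal complex structure. Let $\Xi=0$ on the complement of these spaces. Then \eqref{Xi} holds.
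\end{proof}

\begin{remark}\label{explicit}
Join $i\neq j$ by an edge when $c_{ij}\ne0$. Then \eqref{balance} is solvable if and only if $K_{ij}=K_{ji}$ on the non-edges and the numbers $(K_{ij}-K_{ji})/c_{ij}$ add up to zero around every cycle. If the graph is connected, $b$ is unique up to a common additive constant, which does not change $o(b)$. The smallest sphere on which the shape can be kept then has dimension exactly $r+o(b)-1$. When no $\sigma_{ij}$ is a right angle, the equations are
\[
\frac{K_{ij}-K_{ji}}{c_{ij}}+\frac{K_{jk}-K_{kj}}{c_{jk}}+\frac{K_{ki}-K_{ik}}{c_{ki}}=0\qquad(i<j<k).
\]
They are the spherical counterpart of the equations of balanced configurations \cite{AC}.
\end{remark}

\subsection{For the $n$-body problem on $\mathbb{S}^2$}
Here the unknown $b$ can be removed for every shape. For an ordered pair $i\ne j$ with $c=c_{ij}\ne0$, consider the equation
\begin{equation}\label{quad}
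c(1-c^2)\zeta^2+\big((1-2c^2)K_{ij}-K_{ji}\big)\zeta-cK_{ij}^2=0.
\end{equation}
The product of its roots is $-K_{ij}^2/(1-c^2)\le0$. So they are real, and at most one is positive. Let $\zeta_{ij}$ be the larger root.

\begin{theorem}\label{shape2}
Let $r\le3$.
\begin{itemize}
\item[i)] If $K=0$, the shape is a $RE$ with $\Omega=0$.
\item[ii)] Let $K\ne0$ and let all $\sigma_{ij}$ be $\pi/2$, so that $n\le 3$. The shape is a $RE$ on $\mathbb{S}^2$ if and only if the masses are equal and either $n=2$ or $U'(0)>0$.
\item[iii)] In every other case, a $RE$ on $\mathbb{S}^2$ requires some $\zeta_{ij}$ to be positive. Take any positive $\zeta=\zeta_{ij}$ and put $y_k=(K_{ik}+\zeta c_{ik})/\sqrt\zeta$. The shape is a $RE$ on $\mathbb{S}^2$ if and only if
\begin{equation}\label{cond2}
K_{kl}=y_ky_l-c_{kl}\,y_k^2\qquad\text{for all }k,l.
\end{equation}
The angular velocity is then unique up to sign:
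\[
\Omega=\pm\Big(\sqrt\zeta\,q_i+\frac{F_i}{\sqrt\zeta}\Big),\qquad
\omega^2=\zeta+\frac1\zeta\sum_{k\ne i}m_ku_{ik}K_{ik}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Since $\Xi^2q=(\Omega\cdot q)\Omega-\omega^2q$, equation \eqref{Xi} becomes
\begin{equation}\label{force}
F_k=y_k(\Omega-y_kq_k),\qquad y_k=\Omega\cdot q_k.
\end{equation}
The inner product with $q_l$ gives \eqref{cond2}. Conversely, let $y$ be any real solution of \eqref{cond2} with $y_i\ne0$, and put $\Omega=y_iq_i+F_i/y_i\in E$. The equations with $k=i$ give $\Omega\cdot q_l=y_l$. The others then say that $F_k-y_k(\Omega-y_kq_k)\in E$ is orthogonal to $E$. So \eqref{force} holds.

Part i) is immediate. In ii), $K_{kl}=m_lU'(0)$ for $k\ne l$, and \eqref{cond2} reads $y_ky_l=m_lU'(0)\neq0$. This is solvable exactly in the stated cases.

For iii), take a $RE$ and a pair with $c=c_{ij}\ne0$. We claim that $y_i^2=\zeta_{ij}$. Eliminating $y_j$ from $K_{ij}=y_iy_j-cy_i^2$ and $K_{ji}=y_iy_j-cy_j^2$ shows that $y_i^2$ solves \eqref{quad}. This proves the claim if $y_i\ne0$. If $y_i=0$, the roots are $0$ and $-y_j^2/(1-c^2)$, and the claim holds again.

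Suppose all $\zeta_{ij}$ vanish. Take a pair with $c_{ij}\ne0$; then $\Omega$ is orthogonal to $q_i$ and $q_j$. Some $F_k$ is not zero, so $y_k\ne0$. By the claim, $q_k$ is orthogonal to all the other bodies. Hence $\Omega$ is parallel to $q_k$, and \eqref{force} gives $F_k=0$, a contradiction.

Finally, if $\zeta_{ij}>0$, choose the sign of $\Omega$ so that $y_i=\sqrt{\zeta_{ij}}$. Then \eqref{force} with $k=i$ gives the stated $\Omega$ and $y_k$. The formula for $\omega^2$ follows from $F_i\cdot q_i=0$ and $|F_i|^2=\sum_{k\neq i}m_ku_{ik}K_{ik}$.
\end{proof}

From now on $d=2$ and $\Omega=\omega e$, with $\omega>0$ and $|e|=1$. We write
\[
z_k=e\cdot q_k=\cos\theta_k,\qquad \mu=\sum_km_kz_k^2,\qquad \lambda=M-\mu .
\]
Thus $\lambda$ is the moment of inertia about the axis, and $\omega\lambda$ is the angular momentum.

\begin{lemma}\label{lemW}
For a non-collinear $RE$, put $W_{ij}=u_{ij}$ for $i\ne j$, and
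\begin{equation}\label{diag}
m_iW_{ii}=\omega^2z_i^2-\sum_{j\ne i}m_jc_{ij}W_{ij}.
\end{equation}
Then $0<\mu<M$ and
\begin{equation}\label{eigen}
\sum_jc_{ij}m_jz_j=\mu z_i .
\end{equation}
If $n=3$, then $W_{ij}=\omega^2z_iz_j/\mu$ for all $i,j$. If $n=4$, there is $p\in\mathbb{C}^4$ such that, for all $i,j$,
\begin{equation}\label{ranktwo}
W_{ij}=\omega^2z_iz_j/\mu+p_ip_j,\qquad \sum_km_kz_kp_k=0.
\end{equation}
\end{lemma}

\begin{proof}
The bodies are neither all on the equator nor all at the poles, so $0<\mu<M$. The identity $\sum_im_iq_i\times F_i=0$ and \eqref{force} give $\sum_jm_jz_jq_j=\mu e$, which implies \eqref{eigen}. Equation \eqref{force} also reads $\sum_jm_jW_{ij}q_j=\omega^2z_ie$. So the symmetric matrix $D=W-\omega^2zz^T/\mu$ satisfies $\sum_jm_jD_{ij}q_j=0$. The linear relations among the $q_j$ form a space of dimension $n-3$. Hence $D=0$ for $n=3$. For $n=4$ we get $D=pp^T$ with $\sum_jm_jp_jq_j=0$.
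\end{proof}

For $n=3$ and $u_{ij}\neq0$, the lemma makes $z_k$ proportional to $1/u_{ij}$, where $\{i,j,k\}=\{1,2,3\}$. Then \eqref{eigen} is the condition $J\Psi_L=\lambda\Psi_L$ of \cite{FP1}.

\section{Relative equilibria on $\mathbb{S}^2$ under the cotangent potential}\label{secCot}
In the rest of the paper
\[
U=\cot\sigma_{ij},\qquad u_{ij}=1/\sin^3\sigma_{ij}.
\]
We count $RE$ up to orthogonal transformations. So we fix $e$, and we place the first body which is not at a pole on a fixed half meridian.

\begin{theorem}\label{finite}
The number of $RE$ with $\omega>0$ is finite in each of the following cases.
\begin{itemize}
\item[a)] $n=3$, the masses are arbitrary, and one of $\omega$, $\omega\lambda$, $\lambda$ is prescribed (with $0<\lambda<M$ in the last case).
\item[b)] $n$ and the masses are arbitrary, the bodies lie on a rotating meridian, and $\omega$ or $\omega\lambda$ is prescribed.
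\item[c)] $n=4$, $\omega$ is prescribed, and $\Pi(m_1/\omega^2,\dots,m_4/\omega^2)\ne0$. Here $\Pi$ is a fixed nonzero polynomial.
\end{itemize}
\end{theorem}

\begin{remark}
The statement for prescribed $\lambda$ is false for $n=2$. For two equal masses $m$ at a right angle, \eqref{cond2} is the single equation $y_1y_2=m$. This gives a continuum of $RE$, all with $\lambda=m$.
\end{remark}

As in \cite{HM,AK}, we continue a hypothetical continuum into the complex domain and examine its poles. The $RE$ in question form a semialgebraic set. An infinite semialgebraic set contains a non-constant arc whose coordinates are analytic algebraic functions of a parameter \cite{BCR}. After shortening the arc, the finitely many algebraic functions that we use extend to meromorphic functions on a compact connected Riemann surface $\mathcal X$. Polynomial identities valid on the arc hold on $\mathcal X$. A non-constant meromorphic function takes every value, including $0$ and $\infty$.

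At a point $P\in\mathcal X$ we put $\|f\|=2^{-\operatorname{ord}_Pf}$. So $\|f\|>1$ at a pole and $\|f\|<1$ at a zero. We have $\|fg\|=\|f\|\|g\|$ and $\|f+g\|\le\max(\|f\|,\|g\|)$, with equality when $\|f\|\ne\|g\|$. We write $f\sim g$ if $f/g$ takes the value $1$ at $P$.

By \eqref{force}, a $RE$ is a critical point of $V+\omega^2\lambda/2$. Hence $dV+\frac12\omega^2d\lambda=0$ along the arc. In particular,
\begin{equation}\label{Vconst}
\text{if $\lambda$ is constant on the arc, then $V$ is a real constant.}
\end{equation}

\section{Euler relative equilibria}\label{secEuler}
Let $E$ be a plane. By \eqref{force}, either $e\in E$ or all $z_k$ vanish. So the bodies are on a rotating meridian or on the equator, as observed in \cite{FP1}.

\subsection{On the equator}
Here $\lambda=M$ and all $F_k$ vanish. Let $\phi_k$ be the longitudes, $s_{kl}=\sin(\phi_k-\phi_l)$, and $\chi(s)=s/|s|^3$. The equations are $\sum_{l\ne k}\chi(s_{kl})m_l=0$.

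For $n=3$ they say that $m_1m_2\chi(s_{12})=m_2m_3\chi(s_{23})=m_3m_1\chi(s_{31})$. The three signs agree, so $\sigma_{12}+\sigma_{23}+\sigma_{31}=2\pi$. Then the $\pi-\sigma_{kl}$ are the angles of a plane triangle with sides proportional to $\sqrt{m_km_l}$. There is at most one such shape, as is known \cite{FP2}.

For $n=4$ there is no solution. Indeed, the Pfaffian of the antisymmetric matrix $(\chi(s_{kl}))$ is
\[
\chi(s_{12}s_{34})+\chi(-s_{13}s_{24})+\chi(s_{14}s_{23}).
\]
The three arguments are nonzero and add up to zero. Two of them have the same sign and are smaller in modulus than the third. So the Pfaffian is not zero.

\subsection{On a rotating meridian}
Let $\theta_k$ range over the whole circle, and let $\epsilon_{kl}=-\epsilon_{lk}$ be the sign of $\sin(\theta_k-\theta_l)$. These signs are constant on an arc. Equation \eqref{force} is
\begin{equation}\label{mer}
\omega^2m_k\sin\theta_k\cos\theta_k=\sum_{l\ne k}\frac{\epsilon_{kl}m_km_l}{\sin^2(\theta_k-\theta_l)}.
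\end{equation}
Put $\xi_k=e^{2\ii\theta_k}$; on the arc these numbers are distinct. Adding \eqref{mer} over a set $C$ of bodies cancels the forces inside $C$, and leaves
\begin{equation}\label{cluster}
\omega^2\sum_{k\in C}m_k(\xi_k-\xi_k^{-1})=-16\ii\sum_{k\in C,\ l\notin C}\epsilon_{kl}m_km_l\frac{\xi_k\xi_l}{(\xi_k-\xi_l)^2}.
\end{equation}

\begin{proposition}\label{propMer}
There is no non-constant arc of $RE$ on a rotating meridian with $\omega$ or $\omega\lambda$ constant. For $n=3$ there is none with $\lambda$ constant.
\end{proposition}

\begin{proof}
At any $P$, apply \eqref{cluster} to $C=\{l:\xi_l\sim\xi_k\}$. The right side has no pole. Since the masses are positive,
\begin{equation}\label{est}
\|\omega^2\|\max(\|\xi_k\|,\|\xi_k\|^{-1})\le1\qquad\text{unless }\xi_k(P)=\pm1.
\end{equation}
If $\omega$ is constant, no $\xi_k$ has a pole, and the arc is constant.

Let $\omega\lambda$ be constant, and suppose that
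\[
\lambda=-\sum_km_k(\xi_k-1)^2/(4\xi_k)
\]
has a zero $P$. There $\omega^2$ has a pole, so $\xi_k(P)=\pm1$ for all $k$ by \eqref{est}. Then $\lambda(P)=0$ forces $\xi_k(P)=1$ for all $k$. Choose $k$ with $\eta=\|\xi_k-1\|<1$ maximal. We have $\|\lambda\|\le\eta^2$, hence $\|\omega^2\|\ge\eta^{-4}$. Take $C=\{l:\xi_l-1\sim\xi_k-1\}$ in \eqref{cluster}. The left side has norm at least $\eta^{-3}$, and the right side at most $\eta^{-2}$. This is impossible. So $\lambda$ is constant, and so is $\omega$.

Finally, let $n=3$ and let $\lambda\in(0,M)$ be constant. Equation \eqref{cluster} for all three bodies gives
\[
\sum_km_k\xi_k=\sum_km_k\xi_k^{-1}=M-2\lambda .
\]
By \eqref{Vconst}, $V=\ii\sum_{k<l}\epsilon_{kl}m_km_l(\xi_k+\xi_l)/(\xi_k-\xi_l)$ is constant. If some ratio $\xi_k/\xi_l$ is not constant, it equals $1$ at some $P$. The pole of this term of $V$ must be cancelled by another term, so $\xi_1\sim\xi_2\sim\xi_3$. Then $M-2\lambda\sim M\xi_1$ and $M-2\lambda\sim M/\xi_1$. This gives $(M-2\lambda)^2=M^2$, which is false.

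Thus $\xi_k=\alpha_k\xi_1$ with constants $\alpha_k$, and the right sides of \eqref{mer} are constant. If $\xi_1$ is not constant, the three nonzero functions $\alpha_k\xi_1-(\alpha_k\xi_1)^{-1}$ are proportional. Then $\alpha_k=\pm1$, and two of the $\xi_k$ coincide, which is excluded. So all $\xi_k$ are constant. One of them differs from $\pm1$, and \eqref{mer} determines $\omega$.
\end{proof}

This proves part b) of Theorem \ref{finite}, and the collinear cases of a) and c).

\section{Lagrange relative equilibria}\label{secLagrange}
\subsection{Three bodies}
In this subsection $\{i,j,k\}=\{1,2,3\}$. Put
\[
\tau_k=\cot\sigma_{ij},\qquad v_i=(\omega^2z_i^2/\mu)^{1/3}>0,\qquad x_k=m_im_jc_{ij}u_{ij}.
\]
Lemma \ref{lemW}, with \eqref{eigen} multiplied by $\omega^2m_iz_i/\mu$, gives
\begin{gather}
v_iv_j=1+\tau_k^2,\qquad x_k=m_im_j\tau_kv_iv_j,\qquad \omega^2=\sum_l m_lv_l^3,\label{L1}\\
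x_j+x_k=g_i,\qquad\text{where } g_i=m_i(\mu-m_i)v_i^3.\label{L2}
\end{gather}
The shape determines the $v_i$, and then $\omega$, $\mu$ and the $z_i^2$. So it suffices to prove that the shape is constant on the arc. At any point of $\mathcal X$, \eqref{L1} gives
\begin{equation}\label{normx}
\|x_k\|=\begin{cases}\|v_iv_j\|^{3/2}&\text{if }\|v_iv_j\|>1,\\ \|v_iv_j\|&\text{if }\|v_iv_j\|<1,\end{cases}
\qquad \|x_k\|\le1\ \text{ if }\|v_iv_j\|=1.
\end{equation}

\begin{lemma}\label{muconst}
If $\omega$ or $\omega\lambda$ is constant on the arc, then so is $\mu$.
\end{lemma}

\begin{proof}
Suppose $\mu$ has a pole, and let $\eta=\max_i\|v_i\|$ there. By \eqref{L2} and \eqref{normx}, $\|\mu\|\eta^3\le\max(\eta^2,\eta^3)$. So $\eta<1$ and $\|\mu\|\le1/\eta$. Then $\|\omega^2\|\le\eta^3$ and $\|\omega^2\lambda^2\|\le\eta$. Neither function can be a nonzero constant.
\end{proof}

\begin{proposition}\label{propThree}
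If $\mu$ is constant on the arc, then so is the shape.
\end{proposition}

\begin{proof}
By \eqref{Vconst}, $V=\sum_k m_im_j\tau_k$ is a real constant. Suppose that the shape is not constant. We distinguish three cases, according to how many masses equal $\mu$.

\medskip\noindent
\emph{Case 1: no mass equals $\mu$.} At an arbitrary point, number the bodies so that $\eta=\|v_1\|\ge\|v_2\|\ge\|v_3\|$. We use $2x_k=g_i+g_j-g_k$.

If $\|v_2\|<\eta$, all three $x_k$ have norm $\eta^3$. But \eqref{normx} gives $\|x_3\|<\eta^3$ when $\eta\ge1$, and $\|x_1\|<\|x_2\|$ when $\eta<1$. Hence $\|v_2\|=\eta$. If $\eta<1$, then $\|x_3\|=\eta^2$, which contradicts $\|x_3\|\le\eta^3$. If $\eta>1$ and $\|v_3\|<\eta$, then $\tau_3$ has a pole of higher order than $\tau_1,\tau_2$, and $V$ has a pole.

We conclude that the three $v_i$ have the same poles, and that at a zero of one of them the other two are finite and nonzero. Some $v_i$ is not constant. So all three have a pole, and each of them has a zero.

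At a zero of $v_3$ we have $\tau_1^2=\tau_2^2=-1$ and $x_1=x_2=0$, while $\tau_3$ is finite. Dividing $x_1+x_2=g_3$ by $v_3$ gives $m_2\tau_1v_2+m_1\tau_2v_1=0$ at this point. So there is a sign $\epsilon$ with $\tau_1=-\epsilon\tau_2$ and $m_1v_1=\epsilon m_2v_2$. Also $g_1=g_2=x_3$ by \eqref{L2}. It follows that, at this point,
\begin{gather}
\frac{\mu-m_1}{m_1^2}=\epsilon\,\frac{\mu-m_2}{m_2^2},\qquad
\tau_3^2=\gamma(1+\tau_3^2),\quad \gamma=\frac{(\mu-m_1)(\mu-m_2)}{m_1m_2},\label{zero1}\\
V=m_1m_2\tau_3\pm\ii\,m_3(m_1-\epsilon m_2).\label{zero2}
\end{gather}
In particular $\gamma\ne1$. The same relations hold for the other two pairs of masses.

If $\mu$ lies between $m_1$ and $m_2$, then $\epsilon=-1$ and $\gamma<0$. So $\tau_3$ is imaginary, of modulus less than one. Since $V$ is real, $m_3(m_1+m_2)<m_1m_2$, and $m_3$ is strictly the smallest mass. But if $\mu$ separates one pair of masses, it separates two pairs, and two different masses would each be strictly the smallest. Hence all masses are on the same side of $\mu$, and $\epsilon=1$.

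If they are smaller than $\mu$, they are equal by \eqref{zero1}, because $(\mu-m)/m^2$ decreases on $(0,\mu)$. If they are larger, then $0<\gamma<1$, so $\tau_3$ is real and they are equal by \eqref{zero2}. Let $m$ be their common value. Then $\gamma\ne1$ says that $\mu\ne2m$.

At a common pole of the $v_i$, all $c_{ij}$ equal $\pm1$. There $G$ has the eigenvalues $3,0,0$ or $2,2,-1$. But \eqref{eigen} gives $\det(G-\mu/m)=0$ on $\mathcal X$, and $0<\mu/m<3$, $\mu/m\ne2$. This is a contradiction.

\medskip\noindent
\emph{Case 2: only $m_1$ equals $\mu$.} Now
\[
x_2=-x_3,\qquad 2x_1=g_2+g_3,\qquad 2x_3=g_2-g_3 .
\]
Suppose $v_2/v_3$ has a pole. There all $x_k$ have norm $\|v_2\|^3$, while $\|v_1v_2\|>\|v_1v_3\|$. By \eqref{normx}, $\|x_2\|=\|x_3\|$ is then possible only if $\|v_1v_2\|=1$. So $\|x_2\|=\|v_3/v_2\|<1$, and $\|v_2\|<1$. Then $\|x_1\|=\|v_2v_3\|<\|x_2\|$, a contradiction.

Thus $v_2=\alpha v_3$ with $\alpha$ constant. From $x_2=-x_3$ and \eqref{L1},
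\[
\tau_3=-\frac{m_3}{\alpha m_2}\,\tau_2,\qquad 1+\tau_3^2=\alpha(1+\tau_2^2).
\]
If $\tau_2$ is not constant, these force $\alpha=1$ and $m_2=m_3$. Then $g_2=g_3$, so $x_3=0$ and $\tau_3=\tau_2=0$, which is absurd. Hence $\tau_2$ and $\tau_3$ are constant. Since $V$ is constant, so is $\tau_1$, contrary to our assumption.

\medskip\noindent
\emph{Case 3: $m_1=m_2=\mu$.} Now $x_1=x_2=-x_3=g_3/2$, and $x_k=m_im_j(\tau_k+\tau_k^3)$. If $\tau_1$ were constant, all $\tau_k$ would be. So $\tau_1$ is not constant, $m_3\neq\mu$, and $\tau_1$ has a zero. There $\|v_2v_3\|=1$, and $\|x_k\|=\|v_3\|^3<1$ for all $k$. By \eqref{normx}, $\|v_1v_2\|\le1$. Hence $\|v_1v_3\|=\|v_1v_2\|\|v_3\|^2<1$, and this number equals $\|x_2\|=\|v_3\|^3$. So $\|v_1v_2\|=\|v_3\|$, and \eqref{normx} gives $\|x_3\|=\|v_3\|\ne\|v_3\|^3$. This contradiction ends the proof.
\end{proof}

Lemma \ref{muconst} and Proposition \ref{propThree} complete the proof of Theorem \ref{finite} a).

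\subsection{Four bodies}
The equations depend only on the ratios $m_k/\omega^2$, so we take $\omega=1$. Put $\tau_{ij}=\cot\sigma_{ij}$ and
\[
h_i=z_i^2-2\sum_{j\ne i}m_j\tau_{ij}.
\]

\begin{proposition}\label{propFour}
Assume that no three masses satisfy a relation
\begin{equation}\label{seven}
\varsigma_im_i^{1/7}+\varsigma_jm_j^{1/7}+\varsigma_km_k^{1/7}=0
\end{equation}
with seventh roots of unity $\varsigma_i,\varsigma_j,\varsigma_k$. Then an arc of non-collinear $RE$ on which $\mu,h_1,\dots,h_4$ are constant is itself constant.
\end{proposition}

\begin{proof}
If all $\tau_{ij}$ are constant, so are the $z_i^2$, and we are done. Otherwise take a point $P$ where some $\tau_{ij}$ has a pole. Let $\varrho$ be a local square root of a $\tau_{ij}$ with the highest order of pole. For $i\ne j$ we have
\[
c_{ij}W_{ij}=\tau_{ij}+\tau_{ij}^3,\qquad W_{ij}^2=(1+\tau_{ij}^2)^3 .
\]
The limits at $P$
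\[
\hat\tau_{ij}=\lim\tau_{ij}/\varrho^2,\qquad \hat z_i=\lim z_i/\varrho,\qquad \hat p_i=\lim p_i/\varrho^3
\]
are finite. For $\hat z_i$ this holds because $h_i$ is constant, and for $\hat p_i$ it follows from \eqref{diag} and \eqref{ranktwo}. Moreover $(\hat p_i\hat p_j)^2=\hat\tau_{ij}^6$.

Let $S=\{i:\hat p_i\ne0\}$. Then $\hat\tau_{ij}\ne0$ exactly when $i,j\in S$. By \eqref{Vconst},
\begin{equation}\label{Vhat}
\sum_{i<j}m_im_j\hat\tau_{ij}=0,
\end{equation}
so $S$ has at least three elements, say $1,2,3$. For $i,j\in S$, the function $c_{ij}$ takes a value $\epsilon_{ij}=\pm1$ at $P$, and $\hat\tau_{ij}^3=\epsilon_{ij}\hat p_i\hat p_j$ if $i\neq j$. The leading term of \eqref{diag} is
\begin{equation}\label{kernel}
\sum_{j\in S}\epsilon_{ij}m_j\hat p_j=0\qquad(i\in S).
\end{equation}

For a fixed $i$, we may change the signs of $z_i$, $p_i$, and of all $c_{ij}$, $W_{ij}$ with $j\ne i$. This preserves our equations and the $\tau_{ij}$. So assume $\epsilon_{1j}=1$ for $j\in S$. Subtracting rows in \eqref{kernel}, we see that for each $i\in S$ the sum of $m_j\hat p_j$ over the $j$ with $\epsilon_{ij}=-1$ is zero. The graph of negative pairs on $S\setminus\{1\}$ therefore has no vertex of degree one, so it is empty or a triangle. In a triangle, three nonzero numbers $m_j\hat p_j$ would have all their pairwise sums zero, which is impossible. Thus all $\epsilon_{ij}$ equal $1$.

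By \eqref{eigen}, $\mu$ is an eigenvalue of $(c_{ij}m_j)$ on all of $\mathcal X$. If $S$ had four elements, this would give $\mu=0$ or $\mu=M$ at $P$. Hence $S=\{1,2,3\}$. In what follows, sums run over $S$.

Since the $h_i$ are constant, \eqref{Vhat} gives $\hat z_4=0$ and
\begin{equation}\label{zhat}
m_k\hat z_k^2=-2m_im_j\hat\tau_{ij}\ne0\quad(\{i,j,k\}=S),\qquad \sum m_k\hat z_k^2=0.
\end{equation}
Multiply the $i$-th equation \eqref{eigen} by $m_iz_i$, add the first three, and subtract the fourth. The terms with $c_{k4}$ cancel, and we get
\[
\sum_{j,k}m_jm_kc_{jk}z_jz_k-m_4^2z_4^2=\mu\Big(\sum m_kz_k^2-m_4z_4^2\Big).
\]
Its leading term is $(\sum m_k\hat z_k)^2=0$. Also $\sum m_k\hat p_k=0$ by \eqref{kernel}, and $\sum m_k\hat z_k\hat p_k=0$ by \eqref{ranktwo}.

So $\hat z$ and $\hat p$, as vectors of $\mathbb{C}^3$, both solve the linear equations $\sum m_kw_k=0$ and $\sum m_k\hat z_kw_k=0$ for $w$. These are independent, because $\hat z$ is nonzero and $\sum m_k\hat z_k=0$. Hence $\hat p$ is proportional to $\hat z$, and $\hat\tau_{ij}^3\hat z_k$ does not depend on $k$. By \eqref{zhat}, $\hat\tau_{ij}$ is proportional to $m_k^2\hat z_k^2$. Therefore $(m_k\hat z_k)^7/m_k$ does not depend on $k$. Now $\sum m_k\hat z_k=0$ is a relation \eqref{seven}, contrary to the hypothesis.
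\end{proof}

\begin{proof}[Proof of Theorem \ref{finite} c)]
The set of masses with infinitely many non-collinear $RE$ is semialgebraic. If its interior is empty, it lies in the zero set of a nonzero polynomial $\Pi$, and Section \ref{secEuler} finishes the proof.

Suppose the interior is not empty. A cylindrical decomposition into analytic cells \cite{BCR} gives an open set $O$ of masses and an analytic semialgebraic family $q(m,s)$ of non-collinear $RE$, for $(m,s)\in O\times(0,1)$, which is injective in $s$. Let $\Phi(m,s)$ be the value of $V+\lambda/2$ at $q(m,s)$. Since $q(m,s)$ is a critical point,
\[
\frac{\partial\Phi}{\partial s}=0,\qquad
\frac{\partial\Phi}{\partial m_i}=\sum_{j\ne i}m_j\tau_{ij}+\frac{1-z_i^2}{2}=\frac{1-h_i}{2}.
\]
So each $h_i$ is independent of $s$. The same is true of $\sum_im_i\,\partial\Phi/\partial m_i=2V+\lambda/2$, and hence of $V$ and $\mu$. Some $m\in O$ satisfies none of the finitely many relations \eqref{seven}. For this $m$ we contradict Proposition \ref{propFour}.
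\end{proof}

\section{Conclusions and final remarks}\label{secEnd}
The shapes which a motion on $\mathbb{S}^d$ can preserve are characterized by Theorem \ref{shapeD}, through the single matrix $K$. This removes from the conditions of \cite{FP1} the restrictions on the number of bodies, the dimension, the sign of the force and the discriminant. Uniform rotation is also no longer an assumption. The conditions contain no unknown on $\mathbb{S}^2$, nor on any $\mathbb{S}^d$ when the graph of Remark \ref{explicit} is connected. If $d\ge3$ and the bodies split into mutually orthogonal groups, one constant for each group remains to be chosen.

Under the cotangent potential, finiteness on $\mathbb{S}^2$ is settled for three bodies with no exceptional masses, although we do not obtain the sharp number of $RE$. For four bodies the natural statement is finiteness for all masses, as in the plane, and we have not proved it. Our argument needs the integrals $h_i$, which we obtain only by varying the masses, and it does not identify $\Pi$. For $n\ge5$ we have finiteness only on a rotating meridian.

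\end{document}
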